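\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathscr{F}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Sec}{\mathbf{S}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Interpolation with Arbitrary Weights]{Interpolation and Commutant Lifting with Arbitrary Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

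\begin{abstract}
For each matrix size, we determine exactly which weights on a $W^*$-correspondence support the Nevanlinna-Pick theorem. Good proved that theorem in 2016 under a positivity hypothesis on the weights. We show that her hypothesis is necessary if all sizes are required, but not for any single size. For $s\times t$ matrices the exact condition is an inequality between finite sections of rows of length $t$. It does not depend on $s$, and it also characterizes commutant lifting in multiplicity $t$. The resulting hierarchy is strict already for rotation invariant norms on $H^2(\mathbb{D})$. There is even a weighted Hardy space with the Pick property that is not a complete Pick space in any equivalent norm.
\end{abstract}

\maketitle

\section{Introduction}

The question of this paper is which weights allow interpolation to be decided by a Pick matrix. Classically, a function in the unit ball of $H^\infty(\mathbb{D})$ can take the values $\lambda_i$ at the points $\omega_i$ exactly when
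\[
\left[\K(\omega_i,\omega_j)(1-\lambda_i\overline{\lambda_j})\right]_{i,j=1}^p\ge0,
\]
where $\K$ is the Szeg\H{o} kernel. For the multipliers of a weighted Hardy space, with kernel $\sum_k a_k(w\bar z)^k$ and $a_0=1$, this positivity remains necessary. If it is also sufficient for $s\times t$ matrix data, the space has the \emph{$M_{s\times t}$ Pick property}. The case $s=t=1$ is the \emph{Pick property}, and the conjunction of all cases is the \emph{complete Pick property}. By the work of McCullough, Quiggin, and Agler and McCarthy \cite{Mc,Q1,AM}, the complete property holds if and only if $1-(\sum a_kx^k)^{-1}$ has nonnegative coefficients. A fixed size is less well understood. Pick kernels that are not complete were found by Quiggin \cite{Q2} and Serra \cite{Se}, but we know of no earlier example among the weighted Hardy spaces.

We work in the setting of Muhly and Solel \cite{MS16}. A $W^*$-correspondence $E$ over $M$ and a weight sequence $Z$ determine a weighted Hardy algebra $H^\infty(E,Z)$, a kernel $\K$, and self-adjoint operators $X_k$ that play the part of the coefficients just mentioned. Given a representation $\sigma$ of $M$ on $H$, points $\z_1,\dots,\z_p$, and matrices $B_i\in M_s(\BB(H))$ and $F_i\in M_{s\times t}(\BB(H))$, one looks for $Y\in M_{s\times t}(H^\infty(E,Z))$ with
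\begin{equation}\label{problem}
\|Y\|\le1,\qquad B_i\widehat Y(\z_i)=F_i\quad(1\le i\le p).
\end{equation}
The Pick matrix becomes the map $\A$ sending $[A_{ij}]\in M_p(\sigma(M)')$ to
\begin{equation}\label{pickmap}
\left[B_i\,\K(\z_i,\z_j)(A_{ij})^{(s)}B_j^*-F_i\,\K(\z_i,\z_j)(A_{ij})^{(t)}F_j^*\right]_{i,j=1}^p,
\end{equation}
where the superscripts denote ampliations. The main theorem of Good \cite{Good} says that \eqref{problem} is solvable if and only if $\A$ is completely positive, provided that $X$ is \emph{admissible}. This requires $X_k\ge0$ for all $k$. Her theorem contains those of Muhly and Solel \cite{MS04} and Popescu \cite{Po}. The weighted discs in the recent work of Barik, Muhly and Solel \cite{BMS} are also defined by positive sequences.

We assume nothing about the signs of the $X_k$. Write $Y_{[m,n]}$ for the compression of $Y$ to the degrees $m,\dots,n$ of the Fock space. Call $Z$ \emph{$t$-admissible} if
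\begin{equation}\label{introcond}
\|Y_{[1,n]}\|\le\|Y_{[0,n-1]}\|\qquad\text{for all $n\ge1$ and all $1\times t$ polynomials $Y$.}
\end{equation}
Our main result, Theorem \ref{main}, is that for fixed $s$ and $t$ the conclusion of Good's theorem holds \emph{if and only if} $Z$ is $t$-admissible. The same condition is equivalent to commutant lifting for $t$ copies of the standard representation of $M$. In particular the number of rows is irrelevant. We also allow every point at which the kernel is finite, and these form a larger set than Good's disc.

Theorem \ref{criteria} shows how to recognize such weights. They are $t$-admissible for every $t$ exactly when all $X_k\ge0$. This supplies a $W^*$-version of the complete Pick property, a problem raised at the end of \cite{Good}. For a single $t$, a Banach algebra inequality suffices, and the property survives any increase of the $X_k$. The consequences are new, to our knowledge, even when $M=E=\mathbb{C}$. For small $\eps$, the space $H^2(\mathbb{D})$ with the norm
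\begin{equation}\label{example}
\|f\|^2=|f_0|^2+\frac1\eps\sum_{k\ne0,\,t+2}|f_k|^2+\frac{|f_{t+2}|^2}{(t+\frac12)\eps^2}
\end{equation}
has the $M_{s\times t'}$ Pick property exactly when $t'\le t$ (Theorem \ref{hierarchy}). Moreover, some weighted Hardy spaces with the Pick property cannot be brought under Good's theorem by any renorming (Theorem \ref{norenorm}).

The use of Parrott's lemma \cite{Pa} for one-step extension goes back to Agler (see \cite{AM}). For weighted Fock spaces it is due to Arias \cite{Ar}, whom Popescu and Good follow. Condition \eqref{introcond} is the one-step condition for Carath\'eodory interpolation. For scalar kernels and all sizes at once, that problem and its relation to Pick interpolation are treated in \cite{Mc,MT}. At a fixed size there is no positive sequence to work with, and two further steps are needed. To pass from rows to arbitrary matrices, we combine a deformation of the weights with a factorization modeled on the subinner--outer factorization in complete Pick spaces \cite{JM,AHMR}. To pass from the origin to arbitrary points, we solve a formal equation of Leech type in which the unknown has infinitely many rows.

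Section \ref{prelim} fixes notation. Section \ref{finite} proves a lifting theorem for finite sections, and Section \ref{rows} removes the dependence on the number of rows. Section \ref{crit} gives criteria for $t$-admissibility. Commutant lifting is proved in Section \ref{cl} and the main theorem in Section \ref{np}. Section \ref{scalar} treats weighted Hardy spaces.

\section{Preliminaries}\label{prelim}

\subsection{Modules and Weights}

As in \cite{Good}, $E$ is a full $W^*$-correspondence over $M$ with faithful unital left action $\varphi$. We write $E_k=E^{\otimes k}$, with identity $I_k$ and left action $\varphi_k$. The Fock space is $\F=\bigoplus_{k\ge0}E_k$. We put $\F_{[m,n]}=\bigoplus_{m\le k\le n}E_k$, and $P_n$ is the projection onto the degrees $0,\dots,n$. A \emph{module} is a self-dual right Hilbert $M$-module. \emph{Representations} of $M$ are normal and unital, but need not be faithful. We use the following standard facts.

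Every module is a direct summand of a column module $M^{(I)}$, and ultraweakly closed submodules are complemented \cite{Pas}. The space $\LL(U,V)$ is a corner of the $W^*$-algebra $\LL(U\oplus V)$, so its unit ball is ultraweakly compact. Douglas's lemma says that $FF^*\le BB^*$ implies $F=BG$ with $\|G\|\le1$. Parrott's lemma says that the missing entry of a $2\times2$ operator matrix can be chosen to give a contraction when the known row and column are contractions. In both lemmas the canonical solution lies in the von Neumann algebra generated by the data. They therefore apply to module maps, and to maps intertwining representations of $M$. Finally, let $\sigma$ be a representation on $H$. Every contraction $U\otimes_\sigma H\to V\otimes_\sigma H$ that intertwines the operators $I\otimes A$, $A\in\sigma(M)'$, equals $G\otimes I$ for a contraction $G\in\LL(U,V)$. This follows from \cite[Theorem 6.23]{Ri} and the double commutant theorem.

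A \emph{weight sequence} \cite[Section 3]{MS16} is a bounded sequence $Z$ of invertible operators $Z_k$ in the relative commutants $\varphi_k(M)^c\subseteq\LL(E_k)$, with $Z_0=I$. Put
\[
Z^{(k)}=Z_k(I_1\otimes Z_{k-1})\cdots(I_{k-1}\otimes Z_1),\qquad R_k=(Z^{(k)*}Z^{(k)})^{-1/2}.
\]
After conjugating by the unitary $\bigoplus_kZ^{(k)}R_k$, we may assume that $Z^{(k)}=R_k^{-1}$. The weighted creation operators are then
\[
W_\xi\eta=R_{i+j}^{-1}(\xi\otimes R_j\eta),\qquad\xi\in E_i,\ \eta\in E_j,
\]
and $H^\infty(E,Z)$ is their ultraweakly closed span.

Sequences $S=(S_k)$ with $S_k\in\varphi_k(M)^c$ form an algebra under the product $(S*T)_k=\sum_{i+j=k}S_i\otimes T_j$, with unit $\delta=(I,0,0,\dots)$. The element $\RR=(R_k^2)$ is invertible, and we define $X=\delta-\RR^{-1}$. Thus $X_0=0$, each $X_k$ is self-adjoint, and
\[
\RR*X=X*\RR=\RR-\delta.
\]
This is the relation between $X$ and $R$ used in \cite{MS16,Good}.

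\subsection{Series and Their Sections}

A \emph{series} $Y:U\to V$ between modules is a sequence of operators $Y_k\in\LL(U,V\otimes E_k)$, $k\ge0$. It is a \emph{polynomial} if only finitely many are nonzero. Series are multiplied by the rule $(Y\tilde Y)_k=\sum_{i+j=k}(Y_i\otimes I_j)\tilde Y_j$, and $Y$ is invertible if $Y_0$ is. To $Y$ we attach the lower triangular matrix with $(k,j)$ entry
\[
(I_V\otimes R_k^{-1})(Y_{k-j}\otimes R_j):U\otimes E_j\to V\otimes E_k .
\]
The \emph{section} $Y_{[m,n]}$ is the part with $m\le j,k\le n$. It depends only on $Y_0,\dots,Y_{n-m}$, and $Y\mapsto Y_{[m,n]}$ is multiplicative.

If $\|Y\|:=\sup_n\|Y_{[0,n]}\|$ is finite, we call $Y$ \emph{bounded} and identify it with its matrix. The bounded series $M^t\to M^s$ make up $M_{s\times t}(H^\infty(E,Z))$. Indeed, they form an ultraweakly closed space, the entries of a polynomial are finite sums of operators $W_\xi$, and a bounded series is the ultraweak limit of its Fej\'er means. We write $Y^\sharp$ for the zeroth column of the matrix, and call $Y$ \emph{square summable} if $Y^\sharp$ is bounded. Every element of $\LL(U,V\otimes\F)$ is $Y^\sharp$ for exactly one $Y$.

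\begin{definition}
Condition $\Sec_n(U,V)$ holds if
\begin{equation}\label{S}
\|Y_{[1,m]}\|\le\|Y_{[0,m-1]}\|,\qquad1\le m\le n,
\end{equation}
for every series $Y:U\to V$. The weights are \emph{$t$-admissible} if $\Sec_n(M^t,M)$ holds for every $n$.
\end{definition}

\begin{lemma}\label{reductions}\hfill
\begin{enumerate}
\item Condition $\Sec_n(U,V)$ passes to direct summands of $U$ and $V$. If it holds with $V=M^s$ for all finite $s$, then it holds for all $V$. The same is true in the variable $U$.
\item To verify $\Sec_n(U,V)$, it suffices to check \eqref{S} when $Y_0=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For summands, extend $Y$ by zero. If $V=M^{(I)}$ and $q$ runs over the projections onto finitely many coordinates, then the norm of a section of $Y$ is the supremum of the norms of the same section of $qY$. For $U$, use $Yq$.

(2) Suppose $\|Y_{[0,m-1]}\|<1$, so that $c=Y_0$ has norm less than $1$. Define series
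\[
T=(I-c^*Y)^{-1}(I-c^*c)^{1/2},\qquad\tilde Y=(I-cc^*)^{-1/2}(Y-c)T.
\]
Then $T$ is invertible and $\tilde Y_0=0$. Sections are multiplicative and send a constant $c$ to $c\otimes I$. Hence the M\"obius identity $I-\tilde Y^*\tilde Y=T^*(I-Y^*Y)T$ holds in every section. So a section of $Y$ is a contraction exactly when that of $\tilde Y$ is, and \eqref{S} for $\tilde Y$ gives $\|Y_{[1,m]}\|\le1$.
\end{proof}

\subsection{Points}

Let $\sigma$ be a representation on $H$. A \emph{point} is an operator $\z:E\otimes_\sigma H\to H$ intertwining the left actions of $M$. Its powers are $\z^{(k)}=\z(I_1\otimes\z)\cdots(I_{k-1}\otimes\z)$. Let $\Omega(Z,\sigma)$ be the set of points for which the row
\[
C_\z=\big[\z^{(k)}(R_k\otimes I_H)\big]_{k\ge0}:\F\otimes_\sigma H\to H
\]
is bounded. For $\w,\z\in\Omega(Z,\sigma)$ and $A\in\sigma(M)'$ put
\[
\K(\w,\z)(A)=C_\w(I\otimes A)C_\z^*=\sum_k\w^{(k)}(R_k^2\otimes A)\z^{(k)*}.
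\]
The set $\Omega(Z,\sigma)$ contains all nilpotent points, whatever their norm. When $X$ is admissible it contains Good's disc $\mathbb{D}(X,\sigma)$, by \cite[Theorem 4.5]{MS16}, and $\K$ is her kernel.

For a square summable series $Y:U\to V$ we define
\[
\widehat Y(\z)=(I_V\otimes C_\z)(Y^\sharp\otimes I_H)=\sum_k(I_V\otimes\z^{(k)})(Y_k\otimes I_H).
\]
On $H^\infty(E,Z)$ this is ultraweakly continuous and agrees with Good's evaluation on each $W_\xi$, so it extends her definition. Since $\z^{(i+j)}=\z^{(i)}(I_i\otimes\z^{(j)})$, a comparison of columns gives
\begin{equation}\label{eigen}
(I_V\otimes C_\z)(Y\otimes I_H)=\widehat Y(\z)(I_U\otimes C_\z)
\end{equation}
for bounded $Y$. If $\z^{(n+1)}=0$, then every series can be evaluated at $\z$, and \eqref{eigen} holds with $Y_{[0,n]}$ on the left.

The \emph{tautological point} $\w$ on $\F_{[m,n]}\otimes H$ acts on $E\otimes E_j\otimes H$ as $R_{j+1}^{-1}(I_1\otimes R_j)\otimes I_H$ for $m\le j<n$, and as zero for $j=n$. It satisfies $\w^{(n+1)}=0$ and $\widehat Y(\w)=Y_{[m,n]}\otimes I_H$.

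Let $B$ and $F$ be operators from $V\otimes H$ and $U\otimes H$, respectively, into a common Hilbert space. Put $\Gamma_B=B(I_V\otimes C_\z)$ and $\Gamma_F=F(I_U\otimes C_\z)$. The \emph{Pick map} of $(\z,B,F)$ is
\[
\A(A)=\Gamma_B(I\otimes A)\Gamma_B^*-\Gamma_F(I\otimes A)\Gamma_F^*,\qquad A\in\sigma(M)'.
\]

\begin{lemma}\label{pickG}
The Pick map is completely positive if and only if $\Gamma_B(G\otimes I)=\Gamma_F$ for a contraction $G\in\LL(U\otimes\F,V\otimes\F)$. If $\z^{(n+1)}=0$, then $\F$ may be replaced by $\F_{[0,n]}$.
\end{lemma}

\begin{proof}
Given $G$, the map $\A(A)=\Gamma_B((I-GG^*)\otimes A)\Gamma_B^*$ is completely positive. Conversely, complete positivity says that
\[
\sum_i(I\otimes A_i)\Gamma_B^*x_i\longmapsto\sum_i(I\otimes A_i)\Gamma_F^*x_i
\]
defines a contraction. Extended by zero on the orthogonal complement of its domain, it intertwines the operators $I\otimes A$, so it has the form $G^*\otimes I$. In the nilpotent case $\Gamma_B$ and $\Gamma_F$ vanish in degrees above $n$, and we compress $G$.
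\end{proof}

\subsection{Duality}\label{duality}

Fix $n$ and representations of $M$ on $H_1$ and $H$. An \emph{intertwiner} is an operator $\rho:\F_{[0,n]}\otimes H_1\to\F_{[0,n]}\otimes H$ that intertwines all the operators $y_{[0,n]}\otimes I$, where $y:M\to M$ is a series. Its restriction $g$ to the degree zero part $H_1$ is an $M$-module map, and $g$ determines $\rho$:
\begin{equation}\label{rho}
\rho(\xi\otimes x)=\big((W_{R_j\xi})_{[0,n]}\otimes I\big)gx,\qquad\xi\in E_j.
\end{equation}
Equivalently, $\rho=C_\w(I\otimes g)$ for the tautological point $\w$. By \eqref{eigen}, every $M$-module map $g$ occurs. We call $\rho$ \emph{strict} if its range lies in $\F_{[1,n]}\otimes H$. A strict intertwiner raises degrees, so a product of $n+1$ of them is zero.

Let $M$ act on its standard Hilbert space $L$, where its commutant $M'$ also acts standardly. Every normal positive functional on $M$ is a vector functional on $L$ \cite{Ha}. Hence a representation generated by $t$ vectors embeds in $L^t$.

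We need the duality of \cite[Section 3]{MS04} and \cite[Lemma 7.2]{MS16}, summarized in \cite[Sections 2.2 and 5]{Good}. The $M$-module maps $L\to E\otimes L$ form a correspondence $E'$ over $M'$. Its power $E'_i$ is identified with the $M$-module maps $\eta:L\to E_i\otimes L$, and $E'_j\otimes L$ is identified with $E_j\otimes L$. Under these identifications, creation by $\eta$ becomes $I_j\otimes\eta$, and $R_k\otimes I=R_k'\otimes I$ for unique positive invertible bimodule maps $R'_k$ on $E_k'$. Applying the construction to $(M',E',R')$ returns $(M,E,R)$.

By \eqref{rho}, an intertwiner has entries $(R_k^{-1}\otimes I)(R_j\otimes\eta_{k-j})$, where $\eta_i=(R_i\otimes I)g_i$ and the $g_i$ are the components of $g$. Consequently, \emph{the intertwiners $\F_{[0,n]}\otimes L^t\to\F_{[0,n]}\otimes L^s$ are exactly the operators $Y'_{[0,n]}\otimes I$, where $Y'$ is an $s\times t$ series for $(M',E',R')$.} The strict ones are those with $Y'_0=0$. We call $Y'$ a \emph{dual series}.

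In Sections \ref{finite} and \ref{rows}, and in the lemmas above, the boundedness of $Z$ plays no role. Those results hold for every sequence of positive invertible operators $R_k\in\varphi_k(M)^c$ with $R_0=I$. In particular they apply to $R'$.

\section{Lifting in Finite Sections}\label{finite}

For $\nu=(\nu_i)\in V\otimes\F_{[0,n]}$ and $\xi\in E_j$, let $\nu\cdot\xi$ be the vector whose component in degree $i+j\le n$ is $(I\otimes R_{i+j}^{-1})((I\otimes R_i)\nu_i\otimes\xi)$, and whose components below degree $j$ are zero. The map $\nu\mapsto\nu\cdot\xi$ is ultraweakly continuous and commutes with sections of series. Moreover,
\begin{equation}\label{right}
Y_{[0,n]}(u\otimes\xi)=(Y_{[0,n]}u)\cdot R_j\xi,\qquad u\in U,\ \xi\in E_j.
\end{equation}
For an ultraweakly closed submodule $N\subseteq V\otimes\F_{[0,n]}$, let $N^+$ be the ultraweakly closed span of the vectors $\nu\cdot\xi$ with $\nu\in N$, $\xi\in E_j$ and $j\ge1$. Call $N$ \emph{invariant} if $N^+\subseteq N$; then $N^+$ is invariant too. We write $Y\equiv y$ modulo $N$ if $(Y-y)_{[0,n]}$ maps $U$ into $N$, and $P_N^\perp$ for the projection onto $N^\perp$.

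\begin{theorem}\label{lifting}
Assume $\Sec_n(U,V)$. Let $N\subseteq V\otimes\F_{[0,n]}$ be invariant, and let $y:U\to V$ be a series with $\|P_N^\perp y_{[0,n]}\|\le1$. Then there is a series $Y\equiv y$ modulo $N$ with $\|Y_{[0,n]}\|\le1$.
\end{theorem}

\begin{proof}
We use induction on $n$. We first claim that
\begin{equation}\label{claim}
P_{N^+}^\perp y_{[0,n]}\ \text{ is contractive on }U\otimes\F_{[1,n]}.
\end{equation}
This is vacuous for $n=0$. For $n\ge1$, let $N_-$ be the ultraweak closure of $P_{n-1}N$, which is invariant in $V\otimes\F_{[0,n-1]}$. The operator
\[
P_{N_-}^\perp y_{[0,n-1]}P_{n-1}=P_{N_-}^\perp P_{n-1}P_N^\perp y_{[0,n]}
\]
is a contraction. By induction there is $\tilde y\equiv y$ modulo $N_-$ with $\|\tilde y_{[0,n-1]}\|\le1$. Then $\|\tilde y_{[1,n]}\|\le1$ by hypothesis. For $\xi$ of positive degree, $\nu\cdot\xi$ depends only on $P_{n-1}\nu$, so it lies in $N^+$ whenever $P_{n-1}\nu\in N_-$. By \eqref{right}, $(\tilde y-y)_{[0,n]}$ therefore maps $U\otimes\F_{[1,n]}$ into $N^+$. This proves \eqref{claim}.

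Now write $P_{N^+}^\perp y_{[0,n]}$ as a $2\times2$ matrix
\[
U\oplus(U\otimes\F_{[1,n]})\longrightarrow N^\perp\oplus(N\ominus N^+).
\]
Its first row and second column are contractions. Suppose we add to $y$ a polynomial $e$ with $e^\sharp\in\LL(U,N\ominus N^+)$. By \eqref{right}, this adds $e^\sharp$ to the lower left entry and changes no other entry. Parrott's lemma thus gives a series congruent to $y$ modulo $N$ that satisfies the hypothesis with $N^+$ in place of $N$. We repeat this step. The $m$th submodule obtained lies in degrees at least $m$, so after $n+1$ steps it is zero.
\end{proof}

\begin{corollary}\label{leech}
Assume $\Sec_n(U,V)$ in \textup{(1)} and \textup{(2)}, and assume it for every $n$ in \textup{(3)} and \textup{(4)}.
\begin{enumerate}
\item If the series $B:V\to V_1$ and $F:U\to V_1$ satisfy $F_{[0,n]}F_{[0,n]}^*\le B_{[0,n]}B_{[0,n]}^*$, then $F_{[0,n]}=(BY)_{[0,n]}$ for some $Y$ with $\|Y_{[0,n]}\|\le1$.
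\item If $\z^{(n+1)}=0$ and the Pick map of $(\z,B,F)$ is completely positive, then $B\widehat Y(\z)=F$ for some $Y$ with $\|Y_{[0,n]}\|\le1$.
\item If the inequality in \textup{(1)} holds for every $n$, then $F=BY$ with $\|Y\|\le1$.
\item If $y:U\to V$ and $\|y_{[0,n]}\|\le1$, then $y$ agrees through degree $n$ with a series of norm at most $1$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), write $F_{[0,n]}=B_{[0,n]}G$ with $\|G\|\le1$, and let $N=\ker B_{[0,n]}$. In (2), take $G$ from Lemma \ref{pickG}, and let $N$ consist of the $\nu$ with $\Gamma_B(\nu\otimes x)=0$ for all $x\in H$. Both submodules are invariant; for the second, note that
\[
\Gamma_B((\nu\cdot\xi)\otimes x)=\Gamma_B(\nu\otimes\z^{(j)}(\xi\otimes x)).
\]
Let $y$ be the polynomial with $y^\sharp=G|_U$. It solves the required equation, as does any series congruent to it modulo $N$. Also $y_{[0,n]}-G$ has range in $N$, by multiplicativity in (1) and by \eqref{eigen} in (2). So Theorem \ref{lifting} applies.

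For (3), the solutions $Y^{(n)}$ from (1) satisfy $\|Y^{(n)}_k\|\le\|R_k\|$ for $k\le n$. Take a coefficientwise ultraweak cluster point.

For (4), the coefficient $y_{n+1}$ occurs only in the lower left entry of $y_{[0,n+1]}$. Deleting the last row or the first column leaves an operator of norm $\|y_{[0,n]}\|$ or $\|y_{[1,n+1]}\|$, respectively. Both are at most $1$. Choose $y_{n+1}$ by Parrott's lemma, and continue.
\end{proof}

\section{Duality and the Number of Rows}\label{rows}

The goal of this section is to show that the inequality for rows implies the inequality for all matrices with the same number of columns. We begin with a factorization. The extremal choice in its proof is suggested by the extremal property of free outer functions \cite{AHMR}.

\begin{lemma}\label{factor}
Assume $\Sec_n(M^t,V)$ for all $V$, and let $h_1,\dots,h_t\in\F_{[1,n]}\otimes H$. There is a strict contractive intertwiner $\rho:\F_{[0,n]}\otimes L^t\to\F_{[0,n]}\otimes H$ such that $\rho\rho^*h_i=h_i$ for all $i$.
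\end{lemma}

\begin{proof}
\emph{Step 1.} We first prove the assertion with an unspecified representation in place of $L^t$. Let $\HH=\F_{[1,n]}\otimes H$, let $\w$ be its tautological point, and let $\mathcal Q$ be the commutant of $M$ on $\HH$. The map $\K=\K(\w,\w)$ on $\mathcal Q$ is normal and completely positive, and $\K(Q)\ge Q$ for $Q\ge0$. The strict intertwiner determined by $g$ has $\rho\rho^*=\K(gg^*)$ on $\HH$, and every positive $Q\in\mathcal Q$ has the form $gg^*$. The set
\[
\mathcal D=\{Q\in\mathcal Q: Q\ge0,\ \K(Q)\le I\}
\]
is ultraweakly compact. Put $\omega(Q)=\sum_i\langle h_i,Qh_i\rangle$ and $\mu=\max_{\mathcal D}\omega\circ\K$. It suffices to show that $\mu\ge\sum\|h_i\|^2$, because a maximizer then satisfies $\K(Q)h_i=h_i$.

We claim that $\omega\circ\K$ lies in the norm closure of the convex set
\[
\{\psi\circ\K-\nu:\ \psi,\nu\in\mathcal Q_*^+,\ \|\psi\|\le\mu\}.
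\]
Otherwise there is a self-adjoint $Q$ for which $\omega(\K(Q))$ exceeds the supremum of these functionals at $Q$. Finiteness of the supremum forces $Q\ge0$, and the supremum is then $\mu\|\K(Q)\|$. This contradicts the definition of $\mu$.

Given $\eps>0$, write $\omega\circ\K=\psi\circ\K-\nu+e$ with $\|e\|<\eps$. The positive part $e_+$ satisfies $e\le e_+\le e_+\circ\K$, so $\omega\circ\K\le(\psi+e_+)\circ\K$. Write $\psi+e_+=\sum_{j\ge1}\langle x_j,\cdot\,x_j\rangle$, where $\sum\|x_j\|^2\le\mu+\eps$. Let $B$ be the functional on $M^{(\mathbb N)}\otimes\HH$ given by the vector $(x_j)$, and let $F$ be the functional on $M^t\otimes\HH$ given by $(h_i)$. The Pick map of $(\w,B,F)$ is the positive functional $(\psi+e_+-\omega)\circ\K$, so it is completely positive. Corollary \ref{leech}(2) gives $F=B(Y_{[1,n]}\otimes I)$ with $\|Y_{[1,n]}\|\le\|Y_{[0,n]}\|\le1$. Hence $\sum\|h_i\|^2\le\mu+\eps$, which completes Step 1.

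\emph{Step 2.} Among the $Q\in\mathcal D$ with $\K(Q)h_i=h_i$ for all $i$, choose one that maximizes $\omega(Q)$. Let $\rho$ be a corresponding intertwiner, defined on $\F_{[0,n]}\otimes H_0$, and put $f_i=\rho^*h_i$. The degree zero component of $f_i$ is $g^*h_i$, and $\omega(Q)=\sum\|g^*h_i\|^2$. Write $H_0=H_1\oplus H_2$, where $H_1$ is the subrepresentation generated by the $t$ vectors $g^*h_i$. Accordingly $f_i=f_i^1\oplus f_i^2$, with $f_i^2\in\F_{[1,n]}\otimes H_2$.

Suppose that some $f_i^2$ is nonzero. Step 1 gives a strict contractive intertwiner $\rho_1$ with $\rho_1\rho_1^*f_i^2=f_i^2$. If all the vectors $\rho_1^*f_i^2$ vanish in degree zero, apply Step 1 to them and compose the two intertwiners. This process must stop, since a product of $n+1$ strict intertwiners is zero. So we may assume that some $\rho_1^*f_i^2$ is nonzero in degree zero. Then $\tilde\rho=\rho(I\oplus\rho_1)$ is strict and contractive, and $\tilde\rho\tilde\rho^*h_i=h_i$. Since $\tilde\rho^*h_i=f_i^1\oplus\rho_1^*f_i^2$, it gives a larger value of $\omega$, a contradiction.

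Thus every $f_i$ lies in $\F_{[0,n]}\otimes H_1$. Restrict $\rho$ to that space, embed $H_1$ in $L^t$, and extend by zero.
\end{proof}

Fix $n$ and $t$. Let $\gamma_s$ be the least constant such that
\[
\|Y_{[1,m]}\|\le\gamma_s\|Y_{[0,m-1]}\|,\qquad1\le m\le n,
\]
for all $Y:M^t\to M^s$ with $Y_0=0$, and let $\gamma_\infty=\sup_s\gamma_s$. Define $\gamma_s'$ and $\gamma_\infty'$ in the same way for dual series. By Lemma \ref{reductions}, $\Sec_n(M^t,M)$ means $\gamma_1\le1$, and $\Sec_n(M^t,V)$ for all $V$ means $\gamma_\infty\le1$.

\begin{lemma}\label{transfer}
If $\gamma_\infty\le1$, then $\gamma_\infty\le\gamma_1'$. If $\gamma'_\infty\le1$, then $\gamma'_\infty\le\gamma_1$.
\end{lemma}

\begin{proof}
By duality it suffices to prove the first statement. Let $m\le n$, let $Y:M^t\to M^s$ have $Y_0=0$, and let $h=(h_i)\in(\F_{[1,m]}\otimes L)^t$. Apply Lemma \ref{factor} with $m$ in place of $n$. The resulting $\rho$ is the section of a $1\times t$ dual series without constant term. Hence its restriction to positive degrees has norm at most $\gamma_1'$. With $f=(\rho^*h_i)_i$, we have
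\[
(Y_{[0,m]}\otimes I)h=(Y_{[0,m]}\otimes I)\rho^{(t)}f=\rho^{(s)}(Y_{[0,m]}\otimes I)f.
\]
Since $\rho$ annihilates degree $m$, we may replace $(Y_{[0,m]}\otimes I)f$ by its part in degrees below $m$. That part vanishes in degree zero and has norm at most $\|Y_{[0,m-1]}\|\,\|h\|$. As $M$ acts faithfully on $L$, we obtain $\|Y_{[1,m]}\|\le\gamma_1'\|Y_{[0,m-1]}\|$.
\end{proof}

\begin{theorem}\label{allrows}
If $\Sec_n(M^t,M)$ holds, then $\Sec_n(M^t,V)$ holds for every module $V$, and the same is true for $(M',E',R')$. In particular, $R$ is $t$-admissible if and only if $R'$ is.
\end{theorem}

\begin{proof}
For $0<r\le1$, replace $R_k$ by $\sqrt rR_k$ for all $k\ge1$. This has the same effect on $R'$. Write $\gamma_s(r)$ and $\gamma_s'(r)$ for the resulting constants. If $Y_0=0$, the change divides the zeroth column of the matrix of $Y$ by $\sqrt r$ and leaves the other entries alone. Let $c_m=P_mY^\sharp$, computed at $r=1$. The squared norm of the deformed section $Y_{[0,m]}$ is
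\[
\alpha_m(r)=\big\|r^{-1}c_mc_m^*+Y_{[1,m]}Y_{[1,m]}^*\big\|.
\]

For $m\le n$ we have $\|Y_{[1,m]}\|\le C\|c_{m-1}\|$, with $C$ depending only on $n$ and $R_1,\dots,R_n$. Therefore $\gamma_\infty(r)\le C\sqrt r$. Also $\alpha_m(r)\le\alpha_m(r_1)\le(r/r_1)\alpha_m(r)$ for $r_1\le r$, so $\gamma_\infty$ is continuous on $(0,1]$. The same two facts hold for $\gamma'_\infty$.

By hypothesis $\gamma_1(1)\le1$. For a row $Y$ and $1\le m\le n$, it follows that
\[
\alpha_m(1)\le r\alpha_m(r)+(1-r)\|Y_{[1,m]}\|^2\le r\alpha_m(r)+(1-r)\alpha_{m-1}(1).
\]
Now $\alpha_0=0$, and $\alpha_m(r)$ is nondecreasing in $m$. Induction gives $\alpha_m(1)\le(1-(1-r)^m)\alpha_m(r)$. Hence
\[
\gamma_1(r)^2\le1-(1-r)^n<1,\qquad0<r<1.
\]
By Lemma \ref{transfer}, the function $\gamma'_\infty$ cannot take the value $1$ on $(0,1)$. It is continuous and tends to $0$ at $0$, so $\gamma'_\infty(1)\le1$. In particular $\gamma'_1(1)\le1$. Repeating the argument with the two sides exchanged gives $\gamma_\infty(1)\le1$.
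\end{proof}

\section{Criteria for $t$-Admissibility}\label{crit}

For a series $Y$ with values in $V_1$, let $[Y]$ be the matrix $[Y_kY_l^*]_{k,l\ge0}$ over the modules $V_1\otimes E_k$. For any matrix $\Pi$ of this shape and any sequence $S_j\in\varphi_j(M)^c$, put
\[
(\Pi*S)_{kl}=\sum_{j\le\min(k,l)}\Pi_{k-j,l-j}\otimes S_j.
\]
Then $(\Pi*S)*T=\Pi*(S*T)$. If $S_0=0$, the part of $\Pi*S$ on $[0,n+1]$ depends only on the part of $\Pi$ on $[0,n]$. It is positive if that part and all the $S_j$ are positive. With $D=\diag(I\otimes R_k)$, matrix multiplication gives
\begin{equation}\label{gram}
\begin{aligned}
DY_{[0,n]}Y_{[0,n]}^*D&=[Y]*\RR&&\text{on }[0,n],\\
DY_{[1,n+1]}Y_{[1,n+1]}^*D&=[Y]*\RR*X&&\text{on }[1,n+1].
\end{aligned}
\end{equation}

\begin{lemma}\label{star}
Assume $\Sec_{n+1}(U,V)$. Let $B:V\to V_1$ and $F:U\to V_1$ be series. If $\Pi=([B]-[F])*\RR$ is positive on $[0,n]$, then $\Pi*X$ is positive on $[0,n+1]$.
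\end{lemma}

\begin{proof}
By \eqref{gram} and Corollary \ref{leech}(1), $F$ agrees through degree $n$ with $BY$, where $\|Y_{[0,n]}\|\le1$. Then $F_{[1,n+1]}=B_{[1,n+1]}Y_{[1,n+1]}$, and the last factor is a contraction. Now use \eqref{gram} again, noting that the zeroth row and column of $\Pi*X$ vanish.
\end{proof}

The necessity argument in part (1) below is close in spirit to Knese's proof for scalar kernels \cite{Kn}.

\begin{theorem}\label{criteria}
Let $Z$ be a weight sequence.
\begin{enumerate}
\item $Z$ is $t$-admissible for every $t$ if and only if $X_k\ge0$ for every $k$.
\item Let $Z^0$ be $t$-admissible, with associated sequence $X^0$. If $X_k\ge X_k^0$ for every $k$, then $Z$ is $t$-admissible.
\item Suppose that $\|(y\tilde y)^\sharp\|\le t^{-1/2}\|y^\sharp\|\,\|\tilde y^\sharp\|$ for all polynomials $y,\tilde y:M\to M$ without constant term. Then $Z$ is $t$-admissible.
\end{enumerate}
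\end{theorem}

\begin{proof}
For a row $Y$ with $\|Y_{[0,n]}\|\le1$, the matrix $\Pi_Y=([I]-[Y])*\RR$ is positive on $[0,n]$. By \eqref{gram}, the inequality $\|Y_{[1,n+1]}\|\le1$ means that $\Pi_Y*X$ is positive on $[0,n+1]$.

(1) If all $X_k\ge0$, that positivity is immediate. Conversely, suppose $Z$ is $t$-admissible for all $t$. By Theorem \ref{allrows} and Lemma \ref{reductions}, $\Sec_n(\F,\F)$ holds for all $n$. Write $X_k=X_k^+-X_k^-$ with $X_k^\pm\ge0$, and let $v_k:E_k\to\F$ be the inclusion. Define series $\F\to M$ by
\[
B_k=(\delta_k+X_k^-)^{1/2}v_k^*,\qquad F_k=(X_k^+)^{1/2}v_k^*.
\]
Then $[B]-[F]=\diag(\delta_k-X_k)$, so $([B]-[F])*\RR=\diag(\delta_k)\ge0$. Lemma \ref{star} gives $\diag(X_k)\ge0$.

(2) The matrix $[I]+\Pi_Y*(X-X^0)$ is positive on $[0,n]$. The rows of its square root define a polynomial $B:\F_{[0,n]}\to M$ such that $[B]$ equals this matrix on $[0,n]$. Since $[I]-[Y]=\Pi_Y*(\delta-X)$, we have $[B]-[Y]=\Pi_Y*(\delta-X^0)$ on $[0,n]$. Thus $([B]-[Y])*\RR^0=\Pi_Y$ there. Theorem \ref{allrows} and Lemma \ref{star}, applied to $Z^0$, show that $\Pi_Y*X^0\ge0$ on $[0,n+1]$. Adding $\Pi_Y*(X-X^0)\ge0$ finishes the proof.

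(3) Let $Y=(y_1,\dots,y_t)$. In checking \eqref{S} for a given $m$, we may assume that $Y$ has degree less than $m$ and, by Lemma \ref{reductions}, that $Y_0=0$. Each element of $\F_{[1,m]}$ is $\tilde y^\sharp1$ for a polynomial $\tilde y$ without constant term. The hypothesis therefore gives $\|(y_i)_{[1,m]}\|\le t^{-1/2}\|y_i^\sharp\|$, and so
\[
\|Y_{[1,m]}\|^2\le\sum_i\|(y_i)_{[1,m]}\|^2\le\max_i\|y_i^\sharp\|^2\le\|Y_{[0,m-1]}\|^2.\qedhere
\]
\end{proof}

\section{Weighted Commutant Lifting}\label{cl}

A closed subspace of $\F\otimes H$ is \emph{co-invariant} if it is invariant under $y^*\otimes I$ for all $y\in H^\infty(E,Z)$.

\begin{theorem}[Weighted Commutant Lifting]\label{CLT}
Let $Z$ be $t$-admissible, let $M$ be represented on $H$, and let $J\subseteq\F\otimes H$ be co-invariant. Suppose that $G\in\BB(\F\otimes L^t,J)$ satisfies $G(y\otimes I)=P_J(y\otimes I)G$ for all $y\in H^\infty(E,Z)$. Then there is $\widetilde G\in\BB(\F\otimes L^t,\F\otimes H)$ with
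\[
P_J\widetilde G=G,\qquad\|\widetilde G\|=\|G\|,\qquad\widetilde G(y\otimes I)=(y\otimes I)\widetilde G\quad\text{for all }y.
\]
\end{theorem}

\begin{proof}
Assume $\|G\|=1$. Let $N=J^\perp$. In this proof, $N^+$ denotes the closed span of the spaces $(y\otimes I)N$ with $y\in H^\infty(E,Z)$ and $y_0=0$. Both $N$ and $N^+$ are invariant under $H^\infty(E,Z)\otimes I$, so they reduce $M$.

For an $M$-module map $g:L^t\to\F\otimes H$, define $\rho_g$ on vectors of finite degree by $\rho_g(\xi\otimes x)=(W_{R_j\xi}\otimes I)gx$, $\xi\in E_j$. It is bounded on each $E_j\otimes L^t$ because $Z$ is bounded. Take $g=G|_{L^t}$, so that $P_J\rho_g=G$ on vectors of finite degree.

Let $h\in\F_{[1,n]}\otimes L^t$. By Theorem \ref{allrows}, we may apply Lemma \ref{factor} for $(M',E',R')$ to the $t$ components of $h$. We obtain a row $Y=(y_1,\dots,y_t)$ with $Y_0=0$, $\|Y_{[0,n]}\|\le1$ and $\|(Y_{[0,n]}^*\otimes I)h\|=\|h\|$. By Corollary \ref{leech}(4), we may assume that $\|Y\|\le1$. The vectors $f_j=(y_j^*\otimes I)h$ have finite degree and satisfy $\sum\|f_j\|^2=\|h\|^2$. Hence $h=\sum(y_j\otimes I)f_j$. The compression of $\rho_g$ to the degrees $0,\dots,m$ is an intertwiner for every $m$. It follows that
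\[
\rho_gh=\sum_j(y_j\otimes I)\rho_gf_j\in\sum_j(y_j\otimes I)Gf_j+N^+.
\]
Therefore $\|P_{N^+}^\perp\rho_gh\|\le\|h\|$.

Thus $P_{N^+}^\perp\rho_g$ is contractive on positive degrees, and its component in $J$ is the contraction $G$. Adding to $g$ an $M$-module map $e:L^t\to N\ominus N^+$ changes only the entry from $L^t$ to $N\ominus N^+$, and changes it by $e$. By Parrott's lemma we can choose $e$ so that $G_1=P_{N^+}^\perp\rho_{g+e}$ is a contraction. It satisfies the hypothesis of the theorem for $J_1=(N^+)^\perp$, as one checks on the generators $W_\xi$, and $P_JG_1=G$.

Iterating gives increasing co-invariant subspaces $J_m$ and contractions $G_m$ with $P_{J_m}G_{m+1}=G_m$. The space $J_m$ contains all degrees below $m$, so $P_{J_m}\to I$ strongly. The strong limit of the $G_m$ is the required $\widetilde G$.
\end{proof}

\section{Weighted Nevanlinna-Pick Interpolation}\label{np}

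\begin{theorem}[Weighted Nevanlinna-Pick Interpolation]\label{main}
Fix $s,t\in\mathbb N$. For an arbitrary weight sequence $Z$, the following are equivalent.
\begin{enumerate}
\item $Z$ is $t$-admissible.
\item For every representation $\sigma$, all $\z_1,\dots,\z_p\in\Omega(Z,\sigma)$, and all $B_i\in M_s(\BB(H))$ and $F_i\in M_{s\times t}(\BB(H))$, problem \eqref{problem} has a solution if and only if the map \eqref{pickmap} is completely positive.
\item For some $\eps>0$, the assertion in \textup{(2)} holds whenever $\sigma$ is faithful, $p=1$, $B_1=I$, and $\z_1$ is nilpotent with $\|\z_1\|<\eps$.
\item Whenever $J\subseteq\F\otimes L^t$ is co-invariant and $G\in\BB(J)$ commutes with the compression of $H^\infty(E,Z)\otimes I$ to $J$, there is an operator $\widetilde G$ commuting with $H^\infty(E,Z)\otimes I$ such that $P_J\widetilde G=GP_J$ and $\|\widetilde G\|=\|G\|$.
\end{enumerate}
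These conditions hold for every $t$ if and only if $X_k\ge0$ for every $k$.
\end{theorem}

\begin{proof}
The last sentence is Theorem \ref{criteria}(1).

\emph{(1) implies (2).} Passing to $\sigma^{(p)}$ and to the direct sums of the $\z_i$, $B_i$ and $F_i$ changes neither \eqref{problem} nor \eqref{pickmap}. So we may consider a single triple $(\z,B,F)$. Put $U=M^t$ and $V=M^s$. If $Y$ is a solution, then $\Gamma_B(Y\otimes I)=\Gamma_F$ by \eqref{eigen}, and the Pick map is completely positive by Lemma \ref{pickG}.

Conversely, suppose that the Pick map is completely positive, and take $G$ from Lemma \ref{pickG}. Put $V_1=U\otimes\F$. Define square summable series
\[
y:U\to V,\qquad e:V_1\to U,\qquad g:V_1\to V
\]
by $y^\sharp=G|_U$, $e^\sharp=I_{U\otimes\F}$ and $g^\sharp=G$. Then $B\widehat y(\z)=F$ and $\widehat e(\z)=I_U\otimes C_\z$. Consequently,
\begin{equation}\label{kills}
B\big(\widehat y(\z)\widehat e(\z)-\widehat g(\z)\big)=\Gamma_F-\Gamma_B(G\otimes I)=0.
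\end{equation}

Let $\Delta=ye-g$. The zeroth column of $\Delta_{[0,n]}$ is $y_{[0,n]}P_n-P_nG$. Let $\iota$ be the inclusion of $U\otimes\F_{[0,n]}$ in $V_1$, and let $v$ be the inclusion of $V_1$ in $V_1\otimes\F_{[0,n]}$ as degree zero. For $\eps>0$ we have
\[
y_{[0,n]}=\begin{bmatrix}I&\eps^{-1}\Delta_{[0,n]}\end{bmatrix}\begin{bmatrix}P_nG\iota\\ \eps v\iota\end{bmatrix}.
\]
The column has norm at most $(1+\eps^2)^{1/2}$. By Theorem \ref{allrows}, $\Sec_n(U,V\oplus V_1)$ holds for all $n$. We may therefore apply Corollary \ref{leech}(3) to the series $(1+\eps^2)^{1/2}[\,I\ \ \eps^{-1}\Delta\,]$ and $y$. This gives bounded series $Y:U\to V$ and $T:U\to V_1$ with
\begin{equation}\label{formal}
y=Y+(ye-g)T,\qquad\|Y\|\le(1+\eps^2)^{1/2}.
\end{equation}

The five series $y,Y,e,g,T$ are square summable, so the terms of their expansions at $\z$ are uniformly bounded. At $r\z$, $0<r<1$, the expansions converge absolutely, and we may evaluate \eqref{formal} factor by factor. For any square summable $S$,
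\[
\widehat S(r\z)=(I\otimes C_\z)\big(\diag(r^k)S^\sharp\otimes I\big)\longrightarrow\widehat S(\z)
\]
boundedly and strongly as $r\to1$. Hence
\[
\widehat y(\z)=\widehat Y(\z)+\big(\widehat y(\z)\widehat e(\z)-\widehat g(\z)\big)\widehat T(\z),
\]
and \eqref{kills} gives $B\widehat Y(\z)=F$. An ultraweak cluster point of these $Y$ as $\eps\to0$ solves \eqref{problem}.

\emph{(2) implies (3)} trivially.

\emph{(3) implies (1).} Let $y$ be an $s\times t$ polynomial with $\|y_{[0,n]}\|\le1$. Let $\z$ be a small positive multiple of the tautological point on $\F_{[0,n]}\otimes L$. By \eqref{eigen} and Lemma \ref{pickG}, the Pick map of $(\z,I,\widehat y(\z))$ is completely positive. So there is $Y$ with $\|Y\|\le1$ and $\widehat Y(\z)=\widehat y(\z)$. Restricting this equation to degree zero shows that $Y_k=y_k$ for $k\le n$. Thus $\|y_{[1,n+1]}\|=\|Y_{[1,n+1]}\|\le1$.

\emph{(1) implies (4)} by Theorem \ref{CLT}, applied to $GP_J$.

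\emph{(4) implies (1).} Let $y'$ be a $t\times t$ dual series. Take $J=\F_{[0,n]}\otimes L^t$ and $G=y'_{[0,n]}\otimes I$, which is an intertwiner. The sum of the degrees $m$ and above is the closed span of the ranges of the operators $W_\xi\otimes I$, $\xi\in E_m$, so it is invariant under the lifting $\widetilde G$. The compression of $\widetilde G$ to $\F_{[0,n+1]}\otimes L^t$ is therefore an intertwiner. By Section \ref{duality}, it is the section of a dual series, and this series agrees with $y'$ through degree $n$. Hence $\|y'_{[1,n+1]}\|\le\|\widetilde G\|=\|y'_{[0,n]}\|$. So $R'$ is $t$-admissible, and Theorem \ref{allrows} gives (1).
\end{proof}

\begin{remark}
If $M$ is properly infinite, then $M^t\cong M$ as modules for every $t$. In that case the condition $X_k\ge0$ is necessary already for $s=t=1$. The next section shows that for $M=\mathbb C$ it is not necessary for any fixed size.
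\end{remark}

\section{Weighted Hardy Spaces}\label{scalar}

Let $M=E=\mathbb C$, and write $a_k=R_k^2$ and $b_k=X_k$. Boundedness of $Z$ means that $a_{k-1}/a_k$ is bounded. Assume that $\sum a_kx^k$ has a positive radius of convergence. Let $\HH(a)$ be the corresponding space of holomorphic functions on a disc, with norm $\|f\|^2=\sum|f_k|^2/a_k$. The sections of a matrix polynomial $Y=\sum Y_kz^k$ have entries $Y_{k-j}\sqrt{a_j/a_k}$.

\begin{lemma}\label{coalesce}
Suppose that every finite set of $1\times t$ data with positive Pick matrix is interpolated by a multiplier of $\HH(a)$ of norm at most $c$. Then $\|y_{[m,m+n]}\|\le c\|y_{[0,n]}\|$ for all $m,n$ and all $1\times t$ polynomials $y$.
\end{lemma}

\begin{proof}
Let $Q_r$ be the projection onto the span of the kernel functions at the roots of $z^{n+1}=r^{n+1}$. This span has the basis
\[
\sum_{k\equiv i\ (\mathrm{mod}\ n+1)}a_kr^{k-i}z^k,\qquad0\le i\le n,
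\]
which tends to $(a_iz^i)_{i=0}^n$ as $r\to0$. So $Q_r\to P_n$ in norm. Regard $y$ as a multiplication operator. The hypothesis gives multipliers $Y^{(r)}$ with $Q_rY^{(r)}=Q_ry$ and $\|Y^{(r)}\|\le c\|Q_ry\|$. An ultraweak cluster point $Y$ agrees with $y$ through degree $n$ and has norm at most $c\|y_{[0,n]}\|$. Finally, $y_{[m,m+n]}=Y_{[m,m+n]}$.
\end{proof}

\begin{corollary}\label{classical}
The space $\HH(a)$ has the $M_{s\times t}$ Pick property if and only if its weights are $t$-admissible. In particular, the scalar Pick property implies the $M_{s\times1}$ Pick property for all $s$. It also implies the Toeplitz corona theorem: a row multiplier $B$ with $BB^*\ge I$ has a contractive multiplier as a right inverse.
\end{corollary}

\begin{proof}
When $H=\mathbb C$, the map \eqref{pickmap} is the block Schur product with the Pick matrix. It is completely positive exactly when that matrix is positive. Now use Theorem \ref{main} in one direction and Lemma \ref{coalesce} in the other. The last statement follows from Theorem \ref{allrows} and Corollary \ref{leech}(3).
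\end{proof}

\begin{theorem}\label{hierarchy}
Fix $t\in\mathbb N$. For all sufficiently small $\eps>0$, the space $H^2(\mathbb D)$ with the norm \eqref{example} has the $M_{s\times t}$ Pick property for every $s$, but not the $M_{1\times(t+1)}$ Pick property.
\end{theorem}

\begin{proof}
Put $N=t+2$ and $\kappa=t+\frac12$. Then $a_N=\kappa\eps^2$, and $a_k=\eps$ for all other $k\ge1$. Implied constants below depend only on $t$.

For $Y=\sqrt\eps\,(z,z^2,\dots,z^{t+1})$, each matrix $Y_{[m,n]}Y_{[m,n]}^*$ is diagonal. Reading off the entries gives
\[
\|Y_{[0,N-1]}\|^2=1+t\eps,\qquad\|Y_{[1,N]}\|^2\ge(t+1)/\kappa.
\]
So $a$ is not $(t+1)$-admissible when $\eps$ is small.

To prove that $a$ is $t$-admissible, we compare it with the weights of an algebra. Let $w_k=2^{-k}k^{-2}$ for $k\ge1$, so that $\sum_{i+j=k}w_iw_j=O(w_k)$. Define $a_k^0=a_k$ for $k\le N$ and $a_k^0=\eps w_k$ for $k>N$. Then $a^0_k=O(\eps w_k)$ for all $k\ge1$, and $a_k^0\ge\eps w_k$ for $k\ne N$. Hence
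\[
\sum_{i+j=k,\ i,j\ge1}a_i^0a_j^0=O(\eps a_k^0),\qquad k\ne N.
\]
Let $f$ and $g$ be polynomials without constant term, of norm $1$ in $\HH(a^0)$. The Cauchy--Schwarz inequality gives
\[
\sum_{k\ne N}\frac{|(fg)_k|^2}{a_k^0}=O(\eps),\qquad\frac{|(fg)_N|^2}{a_N^0}\le\frac{\eps^2}{\kappa\eps^2}=\frac1\kappa.
\]
Thus $\|fg\|^2\le1/t$ for small $\eps$, and $a^0$ is $t$-admissible by Theorem \ref{criteria}(3).

By Theorem \ref{criteria}(2), it remains to show that $b_k\ge b_k^0$. Equality holds for $k\le N$. With $\ell=\sum_{k\ge1}a_k^0x^k$, we have $\sum b_k^0x^k=\ell-\ell^2+\ell^3-\cdots$. The $k$th coefficient of $\ell^m$ is at most $(C\eps)^mw_k$. So $b_k^0\le2\eps w_k$ for $k>N$ when $\eps$ is small. On the other hand,
\[
\sum_kb_kx^k=\frac{p(x)}{1-x+p(x)},\qquad p(x)=\eps x-(\eps-\kappa\eps^2)x^N(1-x).
\]
The denominator is an $O(\eps)$ perturbation of $1-x$ of fixed degree. It therefore factors as $(1-\lambda x)q(x)$, where $\lambda=1+O(\eps)$ is real and the coefficients of $q-1$ are $O(\eps)$. Write $p/q=\sum c_jx^j$. Since $p/q-p=O(\eps^2)$ on $|x|\le3$, we have $\sum_j2^j|c_j-p_j|=O(\eps^2)$. Uniformly for $k>N$, it follows that
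\[
b_k=\lambda^k\sum_{j\le k}c_j\lambda^{-j}=\lambda^k\big(p(1/\lambda)+O(\eps^2)\big)=\lambda^k\eps\,(1+O(\eps)).
\]
For small $\eps$ this is at least $2^{-k-1}\eps\ge2\eps w_k$. Corollary \ref{classical} completes the proof.
\end{proof}

\begin{theorem}\label{norenorm}
There is a weighted Hardy space on $\mathbb D$ that has the Pick property and is not a complete Pick space in any equivalent Hilbert space norm.
\end{theorem}

\begin{proof}
Call the integer intervals $(N/2,N]$, $N=8,8^2,\dots$, \emph{blocks}. Put $w(k)=N^2/(N-k+1)$ if $k$ lies in the block ending at $N$, and $w(k)=k$ for the other $k\ge1$. Then $k\le w(k)\le4k^2$. Let $a_0=1$ and $a_k=\eps w(k)^{-2}$.

Let $k=i+j$ with $1\le i\le j$. If $k$ lies in no block, then $w(k)/(w(i)w(j))\le2/i$. Suppose instead that $k\in(N/2,N]$, and put $d=N-k+1$. Then $j>N/4$, and $w(j)\ge N^2/(8(d+i))$ whether or not $j$ lies in the block. Therefore
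\begin{equation}\label{ratio}
\frac{w(k)}{w(i)w(j)}\le\frac8i+\frac8d.
\end{equation}
Taking $i=1$ shows that $a_{k-1}/a_k$ is bounded.

Let $f$ and $g$ be polynomials without constant term. Put $x_i=w(i)|f_i|$ and $y_j=w(j)|g_j|$. By \eqref{ratio},
\[
w(k)|(fg)_k|\le8\sum_{i+j=k}\Big(\frac1i+\frac1j\Big)x_iy_j+\frac8d\sum_{i+j=k}x_iy_j,
\]
where the last term is present only on blocks. The first term has $\ell^2$ norm $O(\|x\|_2\|y\|_2)$ by Young's inequality, since $\sum x_i/i=O(\|x\|_2)$. On the block ending at $N$, the last sum is at most $\|x^N\|_2\|y\|_2+\|x\|_2\|y^N\|_2$, where the superscript denotes restriction to $(N/4,N]$. These intervals are disjoint and $\sum d^{-2}<\infty$, so the last term obeys the same bound. Thus $\|fg\|\le C\sqrt\eps\,\|f\|\,\|g\|$ in $\HH(a)$, with an absolute constant $C$. Fix $\eps\le C^{-2}$. By Theorem \ref{criteria}(3) and Corollary \ref{classical}, $\HH(a)$ has the Pick property.

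Suppose that an equivalent norm made $\HH(a)$ a complete Pick space. Positivity of a Pick matrix says that the data multiply contractively on the restriction of the space to the nodes, with the quotient norm. Renorming changes the norm of this multiplication, and every multiplier norm, by factors bounded independently of the matrix size. Hence the hypothesis of Lemma \ref{coalesce} would hold with one constant $c$ for all $t$.

For $N=8^m$, consider the row $Y=(\sqrt{a_j}\,z^j)_{N/4<j\le N/2}$. Again each $Y_{[l,n]}Y_{[l,n]}^*$ is diagonal. Since $w(j)=j$ on $(N/4,N/2]$, we have $\|Y_{[0,N/2]}\|^2\le4\sum_{i\ge0}a_i<\infty$. For $j$ in the same interval, $w(j)\le N/2$ and $w(N-j)\le4N$, while $w(N)=N^2$. So
\[
\|Y_{[N/2,N]}\|^2\ge\sum_{N/4<j\le N/2}\frac{a_ja_{N-j}}{a_N}\ge\frac{\eps N}{16}.
\]
For large $N$ this contradicts Lemma \ref{coalesce}.
\end{proof}

\begin{remark}
The constant $t^{-1/2}$ in Theorem \ref{criteria}(3) is best possible. Form $a^0$ as in the proof of Theorem \ref{hierarchy}, but with $N=t+1$ and any $\kappa\in(0,t)$. The same computations give the algebra inequality with constant $(\kappa^{-1}+O(\eps))^{1/2}$. For small $\eps$, the row $\sqrt\eps\,(z,\dots,z^t)$ shows that $a^0$ is not $t$-admissible.
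\end{remark}

\end{document}
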